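\documentclass[12pt,journal,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{remk}{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{A Short Proof for the Rate Region of the Bidirectional Buffer-Aided Relay Channel with Block Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two users exchange data over fading links through a half-duplex decode-and-forward relay that has a buffer for each direction. Jamali, Zlatanov, Ikhlef, and Schober described the rate region of this network by explicit rules for mode selection, power allocation, and decoding order, under a joint long-term power constraint and under fixed powers. We give one short proof for both constraints. A pathwise inequality gives the converse, the minimum of one convex function supplies the selection weights, and one differentiation for each constraint shows when reception and transmission at the relay can tie. The proof also reveals a necessary correction. At certain exceptional weights, the original rules break ties with a coin that ignores the channel, and we show that they then miss an arc of the boundary, even for Rayleigh fading. Replacing that coin by a threshold test restores the result. At all other weights, the original rules are proved as they stand.
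\end{abstract}

\begin{IEEEkeywords}
Two-way relaying, buffers, rate region, mode selection, convex duality.
\end{IEEEkeywords}

\section{Introduction}

A half-duplex relay between two users can operate in six modes: it can listen to either user or to both, and it can transmit to either user or to both \cite{Boche}. With buffers, it can choose the mode according to the current fading state. This idea was developed for one-way relaying in \cite{ZSP} and for two-way relaying with three modes in \cite{Liu}. The sum rate with all six modes was studied in \cite{Fixed,Joint}. The whole rate region is the subject of Theorems~1 and~2 of Jamali \emph{et al.} \cite{JZIS}, which treat a joint long-term power constraint and fixed powers, respectively.

The derivation in \cite{JZIS} occupies seven appendices. It simplifies the queues by an exchange argument, relaxes the binary variables, writes Karush--Kuhn--Tucker conditions with multipliers for every slot, and examines the plane of selection weights region by region. The journal version \cite{JZIS14} is formulated with only the multiple-access and broadcast modes, and an energy-harvesting variant is treated by convex reformulation in \cite{Lan}. Our references to statements, and our correction, concern the preprint \cite{JZIS}. We have not examined the proofs in \cite{JZIS14}.

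Maximizing a weighted metric in each fading state is a classical method \cite{Tse}. It underlies general results on zero duality gap \cite{Ribeiro} and on queue-based scheduling \cite{GNT}. These results do not say when the metrics of the present problem tie, or whether simple coins can resolve the ties. The explicit protocols of \cite{JZIS} depend on precisely these two points.

Our proof consists of three lemmas, each covering both power constraints. It needs no relaxation of the binary variables and no enumeration of weight regions. It also proves two facts that \cite{JZIS} takes for granted: suitable weights exist, and ties have probability zero outside an explicit list of cases. The key step is to add the same constant to both inverse channel gains. At a tie between the best uplink and the best downlink action, the difference of their metrics then changes at a rate that is a \emph{linear} form in the gains. This form vanishes identically only at the exceptional weights. The step is in the spirit of the marginal utilities of Tse and Hanly \cite{Tse}. The other tools are standard, namely the reflected random walk \cite{Loynes}, differentiation of an expected maximum \cite{Aumann,RW}, and the density of weighted-sum maximizers in the boundary \cite{ABB}.

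The two theorems cannot be proved exactly as printed, since they are false at the exceptional weights. We prove them with one change: at those weights, the coin that decides between uplink and downlink may depend on the channel state. We show that this change is necessary and that a threshold test suffices.

Section~II sets up the model and the outer bound. Sections~III and~IV state the two theorems, Section~V treats the exceptional weights, and Section~VI concludes. The proofs of the theorems are in Appendices~A--E. Appendix~F concerns only Section~V.

\section{System Model and Problem Formulation}

\subsection{Channel Model}

Let $S(i)=(S_1(i),S_2(i))$ be the power gains of the two reciprocal user--relay links in slot $i$. The noise has unit variance, there is no direct link, and all nodes know $S(i)$. The process $S(i)$ is stationary and ergodic with finite means, and the pair $(S_1,S_2)$ has a density on $(0,\infty)^2$. A joint density is implicit in \cite{JZIS}, where $\Pr\{S_1=S_2\}=0$ is used. We measure rates in nats and put $C(x)=\ln(1+x)$. To obtain the formulas for bits, replace $\gamma$ by $\gamma\ln2$ in the powers below.

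\subsection{Transmission Modes and Their Rates}

Buffer $j$ stores the data of user $j$. An \emph{action} is a choice of mode, powers, and decoding order $t$. It offers a rate $a_j$ into buffer $j$ and a rate $d_j$ out of it. With $x_j=P_jS_j$, the nonzero rates are
\begin{align*}
&\M_1:\ a_1=C(x_1), \qquad \M_2:\ a_2=C(x_2),\\
&\M_3:\ (a_1,a_2)=\begin{cases}\big(C(x_1+x_2)-C(x_2),\ C(x_2)\big),&t=0,\\ \big(C(x_1),\ C(x_1+x_2)-C(x_1)\big),&t=1,\end{cases}\\
&\M_4:\ d_2=C(P_rS_1),\qquad \M_5:\ d_1=C(P_rS_2),\\
&\M_6:\ (d_1,d_2)=\big(C(P_rS_2),\ C(P_rS_1)\big).
\end{align*}
We call $\M_1,\M_2,\M_3$ uplink modes and the others downlink modes. The buffers are unlimited and initially empty. In slot $i$, buffer $j$ delivers $\min\{d_j(i),Q_j(i-1)\}$, where $Q_j$ is its content. Since $a_jd_j=0$,
\begin{equation}\label{queue}
Q_j(i)=[Q_j(i-1)+a_j(i)-d_j(i)]^+ .
\end{equation}

Let $P$ denote the total power of an action. Under the \emph{joint constraint}, the powers are free, but the upper limit of the time average of $P$ must not exceed $P_t>0$. Under \emph{fixed powers}, $P_1,P_2,P_r>0$ are given.

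\subsection{Characterization of the Achievable Rate Region}

A pair $R=(R_1,R_2)\ge0$ is achievable if some sequence of actions almost surely (a.s.) obeys the power constraint and delivers data from buffer $j$ at a lower limiting rate of at least $R_j$, $j=1,2$. The sequence may be random or noncausal. The region $\Rg$ is the closure of the set of achievable pairs. Its \emph{boundary surface} consists of the points at which neither rate can be increased alone.

We collect the data of an action, a set of weights, and a target pair in the vectors
\[
v=(a_1,a_2,d_1,d_2,P_t-P),\quad \theta=(w_1,w_2,\mu_1,\mu_2,\gamma),\quad r=(R_1,R_2,R_1,R_2,0),
\]
where $w,\mu\ge0$ and $\gamma>0$. Under fixed powers, the last coordinate and all terms containing $\gamma$ are deleted. The \emph{selection metric} of an action is
\begin{equation}\label{metric}
\Lambda=w_1a_1+w_2a_2+\mu_1d_1+\mu_2d_2-\gamma P=\theta\cdot v-\gamma P_t .
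\end{equation}
Taking the maximum over all actions in each state, define
\[
g(\theta)=E\{\max\theta\cdot v\},\qquad \Rg^{\rm o}=\{R\ge0:\ \theta\cdot r\le g(\theta)\ \text{for all }\theta\}.
\]
The function $g$ is convex. It is finite because every rate is at most $C(P)+C(S_1+S_2)$. For $\eta\in(0,1)$, put $\omega=(\eta,1-\eta)$, and let $\Rg_\eta$ be the set of maximizers of $\omega\cdot R$ over $\Rg^{\rm o}$.

A \emph{policy} chooses the action in slot $i$ from $S(i)$ and fresh independent randomness. It is \emph{balanced} with rate pair $R$ if $E\{v\}=r$. This condition comprises the flow constraints C1 and C2 of \cite{JZIS} and equality in the joint power constraint. A policy is \emph{$\theta$-optimal} if its action a.s.\ maximizes $\Lambda$.

\begin{lem}\label{L1}
(a) $\Rg\subseteq\Rg^{\rm o}$.

(b) A balanced policy achieves its rate pair $R$. If it is also $\theta$-optimal with $w+\mu=\omega$, then $\theta\cdot r=g(\theta)$ and $R\in\Rg_\eta$.

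(c) If all points of all the sets $\Rg_\eta$ are achievable, then $\Rg=\Rg^{\rm o}$, and the boundary surface is the closure of $\bigcup_{0<\eta<1}\Rg_\eta$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{AppQueue}.
\end{IEEEproof}

In the next two sections, $w_1=\eta-\mu_1$ and $w_2=1-\eta-\mu_2$. The protocols use coins $\Cn_n\in\{0,1\}$, drawn independently in each slot with $\Pr\{\Cn_n=1\}=p_n$. The $p_n$ are constants unless stated otherwise. We omit the slot index.

\section{Achievable Rate Region under Joint Long-Term Power Constraint}

Put $t=0$ if $w_1\le w_2$ and $t=1$ otherwise, and let $\kappa=(w_2-w_1)/\gamma$. The powers of the six modes are
\begin{gather}
P_j^{\M_j}=\Big[\frac{w_j}{\gamma}-\frac1{S_j}\Big]^+\ (j=1,2),\quad
P_r^{\M_4}=\Big[\frac{\mu_2}{\gamma}-\frac1{S_1}\Big]^+,\quad
P_r^{\M_5}=\Big[\frac{\mu_1}{\gamma}-\frac1{S_2}\Big]^+,\label{wf}\\
\big(P_1^{\M_3},P_2^{\M_3}\big)=\begin{cases}
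\Big(\big[\frac{w_1}{\gamma}-\frac{\kappa S_2}{S_1-S_2}\big]^+,\ \big[\frac{\kappa S_1}{S_1-S_2}-\frac1{S_2}\big]^+\Big),&t=0,\\[2mm]
\Big(\big[\frac{\kappa S_2}{S_1-S_2}-\frac1{S_1}\big]^+,\ \big[\frac{w_2}{\gamma}-\frac{\kappa S_1}{S_1-S_2}\big]^+\Big),&t=1,
\end{cases}\label{mac}
\end{gather}
and $P_r^{\M_6}$, which is the positive part of the larger root of the quadratic
\begin{equation}\label{bc}
q(P)=\gamma(1+PS_1)(1+PS_2)-\mu_2S_1(1+PS_2)-\mu_1S_2(1+PS_1).
\end{equation}
Let $\Lambda_k$ be the metric (\ref{metric}) of $\M_k$ with these powers and this order. The protocol selects the largest $\Lambda_k$ among the modes with $\I_k=1$, with $\M_3$ losing any tie, where
\begin{equation}\label{ind1}
[\I_1,\dots,\I_6]=\begin{cases}
[1,\ 1,\ 1,\ 0,\ 0,\ 1],&\mu_1,\mu_2>0,\\
[1-\Cn_1,\ 1,\ 1,\ \Cn_1(1-\Cn_2),\ 0,\ \Cn_1\Cn_2],&\mu_1=0,\\
[1,\ 1-\Cn_3,\ 1,\ 0,\ \Cn_3(1-\Cn_4),\ \Cn_3\Cn_4],&\mu_2=0.
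\end{cases}
\end{equation}
The weights are \emph{exceptional} if $\mu=(0,\eta)$ or $\mu=(1-\eta,0)$. The long-term variables are \emph{admissible} if $\gamma>0$, $0\le\mu_1<\eta$, $0\le\mu_2<1-\eta$, and the following conditions hold.
\begin{itemize}
\item If $\mu_1=0$, then either $\mu_2>\eta$ and $p_1=1$, or $\mu_2=\eta$ and $p_1$ is any function of $S$.
\item If $\mu_2=0$, then either $\mu_1>1-\eta$ and $p_3=1$, or $\mu_1=1-\eta$ and $p_3$ is any function of $S$.
\end{itemize}

\begin{theo}\label{T1}
Under the joint constraint, for every $\eta\in(0,1)$ there are admissible long-term variables for which this protocol is balanced. The rate pairs so obtained are exactly the maximizers of $\eta R_1+(1-\eta)R_2$ over $\Rg$. The boundary surface of $\Rg$ is the closure of the set of these pairs, taken over all $\eta$.
\end{theo}
\begin{IEEEproof}
See Appendix~\ref{AppJoint}.
\end{IEEEproof}

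\begin{remk}
This is \cite[Theorem~1]{JZIS}, except that $p_1$ or $p_3$ may depend on $S$ at exceptional weights. We have also corrected two misprints. The fifth entry in the last row of (\ref{ind1}) is printed there with $\Cn_3$ and $\Cn_4$ interchanged. The inequalities $\mu_2\ge\eta$ and $\mu_1\ge1-\eta$ are reversed in Proposition~1 of that paper, although they appear correctly in its Appendix~C.
\end{remk}

\section{Achievable Rate Region under Fixed Transmit Power Constraint}

Now the weights are \emph{exceptional} if $\eta=\frac12$ and either $\mu=(\frac12,0)$ and $P_2=P_r$, or $\mu=(0,\frac12)$ and $P_1=P_r$. Put $(\chi,\chi')=(\Cn_5,1-\Cn_5)$ at exceptional weights and $(\chi,\chi')=(1,1)$ otherwise. The protocol uses the order $t=\Cn_6$ and selects the largest metric among the modes with $\I_k=1$, where
\begin{equation}\label{ind2}
[\I_1,\dots,\I_6]=\big[(1-\Cn_1)\chi,\ (1-\Cn_2)\chi,\ \Cn_1\Cn_2\chi,\ (1-\Cn_3)\chi',\ (1-\Cn_4)\chi',\ \Cn_3\Cn_4\chi'\big].
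\end{equation}
The long-term variables are \emph{admissible} if $w,\mu\ge0$, $w\ne0$, $\mu\ne0$, and the following conditions hold.
\begin{itemize}
\item Each of $p_1,p_2,p_3,p_4$ equals $1$ unless the corresponding weight $w_2,w_1,\mu_1,\mu_2$ is zero.
\item $p_6=0$ if $w_1<w_2$, and $p_6=1$ if $w_1>w_2$.
\item $p_5$, which is used only at exceptional weights, is any function of $S$.
\end{itemize}

\begin{theo}\label{T2}
Under fixed powers, all conclusions of Theorem~\ref{T1} hold for this protocol.
\end{theo}
\begin{IEEEproof}
See Appendix~\ref{AppFixed}.
\end{IEEEproof}

\begin{remk}
This is \cite[Theorem~2]{JZIS}, except that $p_5$ may depend on $S$.
\end{remk}

\section{The Exceptional Weights}

The dependence on $S$ can be described by finitely many long-term constants. We state one exceptional case for each constraint. The other follows by exchanging the users.

\begin{Prop}\label{P1}
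Theorems~\ref{T1} and~\ref{T2} remain true if the state-dependent coins are restricted to the following tests, where $\xi\ne0$ is a constant vector.
\begin{itemize}
\item Joint constraint, $\mu=(0,\eta)$: $\Cn_1=1$ exactly when $\xi_1C(P_r^{\M_6}S_1)+\xi_2C(P_r^{\M_6}S_2)>0$.
\item Fixed powers, $\mu=(\frac12,0)$: $\Cn_5=1$ exactly when $\xi_1C(P_rS_1)+\xi_2C(P_rS_2)+\xi_3C(P_1S_1+P_2S_2)>0$.
\end{itemize}
\end{Prop}

The dependence cannot be removed. Constant coins can balance the links of positive weight, but a link of weight zero must still carry its share of the data. Its mean capacity depends on the states in which it is used.

\begin{Prop}\label{P2}
Suppose all coin probabilities must be constant. Then the closure of the obtained rate pairs misses an arc of the boundary surface in each of the following cases.

(a) The constraint is joint, $P_t>0$ is arbitrary, and $S_1,S_2$ are independent exponential variables with equal means.

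(b) The powers are fixed with $P_2=P_r$, and $S_1$ is multiplied by a sufficiently large constant.
\end{Prop}

Both propositions are proved in Appendix~\ref{AppExc}.

\section{Conclusion}

Under both power constraints, the rate region equals the outer bound $\Rg^{\rm o}$. The protocols of \cite{JZIS} reach its boundary once one coin is replaced by a threshold test at the exceptional weights. The finite-buffer protocols of \cite{JZIS} are presented there as heuristics and are outside the scope of this paper.

\appendices

\section{Proof of Lemma \ref{L1}}\label{AppQueue}

(a) Let $Y_j(N)$ be the amount delivered from buffer $j$ in $N$ slots. It is at most $\sum_{i\le N}a_j(i)$ and at most $\sum_{i\le N}d_j(i)$. Hence
\[
\sum_{j=1}^2(w_j+\mu_j)Y_j(N)+\gamma\sum_{i\le N}\big(P_t-P(i)\big)\le\sum_{i\le N}\theta\cdot v(i)\le\sum_{i\le N}\max\theta\cdot v(i).
\]
Divide by $N$ and apply the ergodic theorem to the right side. This gives $\theta\cdot r\le g(\theta)$.

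(b) An ergodic process paired with an independent i.i.d.\ sequence is ergodic, so the time average of $v$ tends to $r$ a.s. Thus $W_j(N)=\sum_{i\le N}(a_j(i)-d_j(i))$ is $o(N)$. By (\ref{queue}),
\[
Q_j(N)=W_j(N)-\min_{0\le n\le N}W_j(n)=o(N).
\]
Therefore $Y_j(N)=\sum_{i\le N}a_j(i)-Q_j(N)=NR_j+o(N)$. If the policy is $\theta$-optimal, then $\omega\cdot R=\theta\cdot E\{v\}=g(\theta)$, which bounds $\omega\cdot R'$ for all $R'\in\Rg^{\rm o}$.

(c) The set $\Rg^{\rm o}$ is compact, convex, and closed under decreasing either rate. It is therefore the region under a continuous, concave, nonincreasing function $h$ on an interval $[0,X]$. Its boundary surface is the graph over $[X_0,X]$, where $X_0$ is the last point at which $h=h(0)$. This closed set contains every $\Rg_\eta$. If $X_0=X$, it is a single point and equals each $\Rg_\eta$. Otherwise, each point with $X_0<R_1<X$ has a supporting line of finite negative slope and so belongs to some $\Rg_\eta$. In both cases the boundary surface of $\Rg^{\rm o}$ is the closure of $\bigcup\Rg_\eta$, and hence lies in $\Rg$. Every point of $\Rg^{\rm o}$ lies below that surface, so $\Rg=\Rg^{\rm o}$. \hfill$\blacksquare$

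\section{Maximizers in One Time Slot}\label{AppSlot}

We use two standard facts.
\begin{itemize}
\item \emph{Danskin's theorem} \cite{Danskin}. If $F(\alpha,\tau)$ and $\partial F/\partial\tau$ are continuous and $\alpha$ ranges over a compact set, then the right derivative of $\max_\alpha F$ is the largest value of $\partial F/\partial\tau$ at a maximizer. If the maximizer is unique, the derivative is two-sided.
\item A real-analytic function on a connected open set either vanishes identically or has a zero set of measure zero \cite{Mityagin}.
\end{itemize}

Each point-to-point action has a vector $v$ that is coordinatewise at most that of an action of $\M_3$ or $\M_6$. Since $\theta\ge0$, these two modes suffice to compute $g$. Let $\Lambda_U$ and $\Lambda_D$ be the largest uplink and downlink metrics. In $\M_3$, changing $t$ from $0$ to $1$ adds
\begin{equation}\label{order}
(\Delta,-\Delta),\qquad \Delta=C(x_1)+C(x_2)-C(x_1+x_2)\ge0,
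\end{equation}
to $(a_1,a_2)$, and $\Delta=0$ only if $x_1x_2=0$. Thus $t=0$ is best if $w_1\le w_2$. The uplink metric is then
\begin{equation}\label{up}
w_1C(x_1+x_2)+(w_2-w_1)C(x_2)-\gamma P .
\end{equation}

\begin{lem}\label{L2}
(a) Under the joint constraint, let $S_1\ne S_2$. A unique vector $U$ attains $\Lambda_U$, and it is that of $\M_1$, $\M_2$, or $\M_3$ with the powers and order of Section~III. Among the vectors of $\M_6$, a unique one, $D$, attains $\Lambda_D$, and its power is $P_r^{\M_6}$. Both have total power at most $(w_1+w_2+\mu_1+\mu_2)/\gamma$.

(b) Under either constraint, if $w+\mu=\omega$ and the weights are not exceptional, then $\Pr\{\Lambda_U=\Lambda_D>0\}=0$.
\end{lem}

\begin{IEEEproof}
By symmetry, assume $w_1\le w_2$.

(a) Put $n_j=1/S_j$, so that the uplink power is $P=n_1x_1+n_2x_2$. The function (\ref{up}) is concave in $x\ge0$ and tends to $-\infty$ as $|x|\to\infty$. It is strictly concave if $0<w_1<w_2$. If $w_1=0$, a maximizer has $x_1=0$. If $w_1=w_2$, it uses only the user with the smaller $n_j$. Hence the maximizer is always unique. By (\ref{order}), the other order gives no further maximizing vector. The maximizer is characterized by
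\begin{equation}\label{foc}
\frac{w_1}{1+x_1+x_2}\le\gamma n_1,\qquad \frac{w_1}{1+x_1+x_2}+\frac{w_2-w_1}{1+x_2}\le\gamma n_2,
\end{equation}
with equality in the $j$-th inequality if $x_j>0$. Solving gives (\ref{wf}) if at most one $x_j$ is positive and (\ref{mac}) if both are. In every case $P_j\le w_j/\gamma$.

The metric of $\M_6$ is
\begin{equation}\label{down}
\mu_2\ln\frac{n_1+P}{n_1}+\mu_1\ln\frac{n_2+P}{n_2}-\gamma P .
\end{equation}
For $P\ge0$, its derivative has the sign of $-q(P)$. Since $q(-\min_j n_j)\le0$, the roots of $q$ are real and the smaller one is negative. Thus $P_r^{\M_6}$ is the unique maximizer. If it is positive, then
\begin{equation}\label{focd}
\frac{\mu_2}{n_1+P}+\frac{\mu_1}{n_2+P}=\gamma,
\end{equation}
which also gives $P\le(\mu_1+\mu_2)/\gamma$.

(b) \emph{Joint constraint.} Consider a state with $S_1\ne S_2$ and $\Lambda_U=\Lambda_D>0$. Both $U$ and $D$ use positive power. By (\ref{foc}), $\gamma(1+x_1+x_2)=w_jS_j$, where $j=1$ if $x_1>0$ and $j=2$ otherwise. Now replace $(n_1,n_2)$ by $(n_1+\tau,n_2+\tau)$. Danskin's theorem, applied to (\ref{up}) and (\ref{down}) and combined with (\ref{focd}), gives at $\tau=0$
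\[
\frac{d\Lambda_U}{d\tau}=-\gamma(x_1+x_2)=\gamma-w_jS_j,\qquad \frac{d\Lambda_D}{d\tau}=\gamma-\mu_2S_1-\mu_1S_2 .
\]
The derivative of $\Lambda_U-\Lambda_D$ is therefore one of the linear forms
\[
(\mu_2-w_1)S_1+\mu_1S_2,\qquad \mu_2S_1+(\mu_1-w_2)S_2 .
\]
The first vanishes identically only if $\mu=(0,\eta)$, and the second only if $\mu=(1-\eta,0)$. For other weights, discard the two lines on which these forms vanish. Every remaining tie is an isolated zero of $\Lambda_U-\Lambda_D$ on its line $\{n+(\tau,\tau)\}$, so each such line contains only countably many. By Fubini's theorem, the ties form a null set in the variables $n$, and hence in the variables $S$.

\emph{Fixed powers.} The difference
\[
\Lambda_U-\Lambda_D=w_1C(P_1S_1+P_2S_2)+(w_2-w_1)C(P_2S_2)-\mu_2C(P_rS_1)-\mu_1C(P_rS_2)
\]
is real-analytic on $(0,\infty)^2$. Suppose it vanishes identically. Its mixed derivative gives $w_1=0$, and then its derivative in $S_1$ gives $\mu_2=0$. What remains is $(1-\eta)C(P_2S_2)\equiv\eta C(P_rS_2)$. Letting $S_2\to\infty$ gives $\eta=\frac12$, and then $P_2=P_r$. So the weights are exceptional.
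\end{IEEEproof}

\section{Existence of the Selection Weights}\label{AppWeights}

The \emph{principal} vectors of a state are $U$ and $D$ under the joint constraint. Under fixed powers, they are the vectors of $\M_3$ with $t=0$, of $\M_3$ with $t=1$, and of $\M_6$. In almost every state, they include all maximizers of the metric within $\M_3$ and $\M_6$.

\begin{lem}\label{L3}
Let $\eta\in(0,1)$. The set $\Rg_\eta$ is nonempty and does not contain $0$. There is a $\theta$ with $w+\mu=\omega$ such that, for each $R\in\Rg_\eta$, some $\theta$-optimal policy that uses only principal vectors has a mean $z=E\{v\}$ satisfying
\begin{equation}\label{slack}
z\ge r,\qquad z_l=r_l\ \text{ whenever }\theta_l>0 .
\end{equation}
\end{lem}

\begin{IEEEproof}
By Lemma~\ref{L2}(a), for weights near any given $\theta$ we may restrict the powers to a compact set. Then $|v|$ has an integrable bound. In particular, $g$ is continuous.

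\emph{Choice of $\theta$.} For $\omega'\ge0$, put $V(\omega')=\inf\{g(\theta):w+\mu=\omega'\}$. This function is finite, convex, positively homogeneous, and nondecreasing, and
\[
\Rg^{\rm o}=\{R\ge0:\ \omega'\cdot R\le V(\omega')\text{ for all }\omega'\ge0\}.
\]
A subgradient $R$ of $V$ at $\omega$ is nonnegative by monotonicity. By homogeneity, it lies in $\Rg^{\rm o}$ and satisfies $\omega\cdot R=V(\omega)$. Thus $\Rg_\eta$ is nonempty, and $\omega\cdot R=V(\omega)$ on it.

The infimum defining $V(\omega)$ is attained. Indeed, $\mu$ ranges over a compact rectangle, which settles the case of fixed powers. Under the joint constraint, $g\ge\gamma P_t$. Also, using $\M_1$ or $\M_5$,
\[
g\ge\tfrac{\eta}{2}E\{C(P\min_jS_j)\}-\gamma P\qquad\text{for every }P\ge0 .
\]
So $g\to\infty$, uniformly in $\mu$, as $\gamma\to\infty$ or $\gamma\to0$. Fix a minimizer $\theta$. For $R\in\Rg_\eta$ we have $\theta\cdot r=g(\theta)>0$, and in particular $R\ne0$.

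\emph{Choice of the policy.} Let $Z$ be the set of means of $\theta$-optimal policies that use only principal vectors. Such a policy is a list of at most three probabilities depending on $S$, each vanishing where its vector is not a maximizer. These lists form a convex, weak-$*$ compact set in $L^\infty$, and the vectors are integrable. Hence $Z$ is convex and compact.

Let $\delta$ be any direction with $\delta_l\ge0$ whenever $\theta_l=0$. For small $\epsilon>0$, the definition of $\Rg^{\rm o}$ gives $g(\theta+\epsilon\delta)\ge(\theta+\epsilon\delta)\cdot r$, and equality holds at $\epsilon=0$. By Danskin's theorem and dominated convergence,
\begin{equation}\label{dir}
\delta\cdot r\le\lim_{\epsilon\downarrow0}\frac{g(\theta+\epsilon\delta)-g(\theta)}{\epsilon}=E\big\{\max{}^{*}\,\delta\cdot v\big\}=\max_{z\in Z}\delta\cdot z,
\end{equation}
where $\max^*$ runs over the principal vectors that maximize $\theta\cdot v$.

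Let $K$ be the cone of nonnegative vectors supported on the zero coordinates of $\theta$. If $r$ were outside the closed convex set $Z-K$, some $\delta$ would satisfy $\delta\cdot r>\sup\delta\cdot(Z-K)$. Finiteness of the supremum forces $\delta_l\ge0$ whenever $\theta_l=0$, which contradicts (\ref{dir}). Hence $r\in Z-K$, and this is (\ref{slack}).
\end{IEEEproof}

By Lemma~\ref{L1}, each theorem now follows from two claims:
\begin{enumerate}
\item[(i)] every admissible protocol is $\theta$-optimal;
\item[(ii)] every $R\in\Rg_\eta$ is the rate pair of a balanced admissible protocol.
\end{enumerate}
For (ii), we take $\theta$ and $z$ from Lemma~\ref{L3}. Since $z\ge r\ne0$, the policy of that lemma carries a positive rate on both the uplink and the downlink with positive probability.

\section{Proof of Theorem \ref{T1}}\label{AppJoint}

By symmetry, if some $\mu_j$ vanishes we may take it to be $\mu_1$. In that case $\M_4$ and $\M_6$ use the same power. Moreover, $\Lambda_1$ and $\Lambda_4=\Lambda_6$ are the values of
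\begin{equation}\label{W}
\max_{P\ge0}\ \{\rho\,C(PS_1)-\gamma P\}
\end{equation}
at $\rho=\eta$ and $\rho=\mu_2$, respectively. This quantity is nondecreasing in $\rho$, and strictly increasing wherever it is positive.

(i) By Lemma~\ref{L2}(a), $\Lambda_U=\max\{\Lambda_1,\Lambda_2,\Lambda_3\}$ and $\Lambda_D=\Lambda_6$. This settles the case $\mu_1,\mu_2>0$. If $\mu_1=0$, then $\Lambda_4=\Lambda_6\ge\Lambda_1$, so excluding $\M_1$ when $\Cn_1=1$ loses nothing. The outcome $\Cn_1=0$ excludes the downlink, but it occurs only if $\mu_2=\eta$, and then $\Lambda_D=\Lambda_1$.

(ii) We first check the ranges of the weights. If $w_1=0$, then $U$ has $P_1=0$, so $R_1\le z_1=0$. Since $\mu_1=\eta>0$, (\ref{slack}) gives $z_3=R_1=0$. Then the relay never transmits, which is impossible. Thus $w_1>0$, and likewise $w_2>0$. If $\mu_1=0$ and $\mu_2<\eta$, then (\ref{W}) shows that the relay again never transmits. So $\mu_1=0$ implies $\mu_2\ge\eta$.

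Next we reproduce the mean $z$, with $p_2=1$ for the moment. Suppose the weights are not exceptional. By Lemma~\ref{L2}, the maximizing principal vector is a.s.\ unique, since $\Lambda_U=\Lambda_D=0$ means that both $U$ and $D$ are silent. By (i), the protocol selects this vector, so its mean is $z$.

Suppose instead that $\mu=(0,\eta)$. Then $\Lambda_D=\Lambda_1\le\Lambda_U$. Two distinct principal vectors therefore tie exactly on the event
\[
T=\{U\text{ is }\M_1\text{ with positive power}\}.
\]
On $T$, the outcome $\Cn_1=0$ selects $U$ and the outcome $\Cn_1=1$ selects $D$. Let $p_1(S)$ be the probability with which the policy of Lemma~\ref{L3} selects $D$. Again the mean is $z$.

Finally, if $\mu_1,\mu_2>0$, then $z=r$ by (\ref{slack}). If $\mu_1=0$, only $z_3$ can exceed its target $R_1$. The coin $\Cn_2$ replaces $\M_6$ by $\M_4$, which multiplies $z_3$ by $p_2$ and changes nothing else. The choice $p_2=R_1/z_3$ balances the protocol. \hfill$\blacksquare$

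\section{Proof of Theorem \ref{T2}}\label{AppFixed}

(i) By (\ref{order}), $t=\Cn_6$ is a best order. Each of $\Cn_1,\dots,\Cn_4$ can only switch off a link of weight zero. If this is an uplink, its user is decoded first, so the other user's rate does not change. The metrics are therefore unaffected. At nonexceptional weights, the protocol thus compares $\Lambda_U$ with $\Lambda_D$. At exceptional weights, $\Lambda_U\equiv\Lambda_D$, so either outcome of $\Cn_5$ is optimal.

(ii) If $w=0$, then $\Lambda_D>0=\Lambda_U$ and the uplink is never used. Hence $w\ne0$, and likewise $\mu\ne0$.

We reproduce the mean $z$ with $p_1=\dots=p_4=1$. At nonexceptional weights, Lemma~\ref{L2}(b) shows that the choice between uplink and downlink is a.s.\ forced. At exceptional weights, let $p_5(S)$ be the probability with which the policy of Lemma~\ref{L3} selects the uplink. If $w_1\ne w_2$, the order is forced by (\ref{order}).

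If $w_1=w_2$, the weights are not exceptional, and the uplink is used on an event $H$ determined by $S$. Let $\phi(S)$ be the probability with which the policy chooses $t=1$. By (\ref{order}), the mean depends on $\phi$ only through $E\{\phi\Delta1_H\}$. The constant $p_6=E\{\phi\Delta1_H\}/E\{\Delta1_H\}$ therefore gives the same mean.

It remains to remove any excess $z_l>r_l$. By (\ref{slack}), an excess occurs only on a link of weight zero, and there is at most one such uplink and one such downlink. Setting the probability of that link's coin to $r_l/z_l$ removes the excess and leaves the other coordinates unchanged. \hfill$\blacksquare$

\section{Proofs of Propositions \ref{P1} and \ref{P2}}\label{AppExc}

We first record the means at exceptional weights, before any link is switched off.

Under the joint constraint with $\mu=(0,\eta)$, put $c_j=1_T\,C(P_r^{\M_6}S_j)$, and let $\bar a_j$ be the mean of $a_j$ under $U$. The choice $p_1=\phi(S)$ gives
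\begin{equation}\label{zj}
(z_1,\dots,z_4)=\big(\bar a_1-E\{\phi c_1\},\ \bar a_2,\ E\{\phi c_2\},\ E\{\phi c_1\}\big),
\end{equation}
and the power does not depend on $\phi$. For fixed $S_1$, the function $c_1$ is a positive constant on $T$, while $c_2$ is strictly increasing in $S_2$. Hence every nontrivial linear combination of $c_1,c_2$ is a.s.\ nonzero on $T$.

Under fixed powers with $\mu=(\frac12,0)$, put $c=C(P_rS_2)$, $B=C(P_rS_1)$, and $A=C(P_1S_1+P_2S_2)-c$. The choice $p_5=\phi(S)$ gives
\begin{equation}\label{zf}
z=\big(E\{\phi A\},\ E\{\phi c\},\ E\{(1-\phi)c\},\ E\{(1-\phi)B\}\big).
\end{equation}
The functions $c,B,A$ are analytic and linearly independent, so every nontrivial linear combination of them is a.s.\ nonzero.

\subsection{Proof of Proposition \ref{P1}}

We use the Neyman--Pearson argument of \cite{DW}. Let $f=(c_1,c_2)$ or $f=(c,B,A)$, respectively. The set $\{E\{\phi f\}:0\le\phi\le1\}$ is compact and convex. Starting from the point given by Lemma~\ref{L3}, increase the last coordinate as far as this set allows. By (\ref{zj}) or (\ref{zf}), only a link of weight zero gains, so (\ref{slack}) still holds. The new point has a supporting hyperplane with a normal $\xi\ne0$. Its $\phi$ maximizes $E\{\phi\,\xi\cdot f\}$, and hence equals the indicator of $\{\xi\cdot f>0\}$ wherever $\xi\cdot f\ne0$. This is a test of the stated form. The excess is removed as before. \hfill$\blacksquare$

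\subsection{Proof of Proposition \ref{P2}}

We use two observations. First, if two integrable functions $f_1,f_2$ are linearly independent, some bounded $\psi$ has $E\{\psi f_1\}=0$ and $E\{\psi f_2\}=1$. Second, suppose a policy $\pi$ has mean $z\ge r$, and a balanced admissible protocol with weights $\theta'$ has rate pair $R$. Then
\[
g(\theta')=\theta'\cdot r\le\theta'\cdot z\le g(\theta').
\]
Consequently,
\begin{equation}\label{cert}
\pi\text{ is }\theta'\text{-optimal, and }\theta'_l=0\text{ whenever }z_l>r_l .
\end{equation}

\emph{Part (a).} For $\eta\in[\frac13,\frac12]$, take $\mu=(0,\eta)$, so that $w_1=\eta\ge w_2=1-2\eta$. The conditions (\ref{foc}), with the users exchanged, give the following facts up to null sets.
\begin{itemize}
\item $T=\{\eta S_1>\max(\gamma,w_2S_2)\}$, and $c_1=\ln(\eta S_1/\gamma)$ on $T$.
\item User~2 is active only if $w_2S_2>\max(\gamma,\eta S_1)$, and then $a_2\le\ln(w_2S_2/\gamma)$.
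\item $U$ is $\M_2$ whenever $\eta S_1\le\gamma<w_2S_2$.
\end{itemize}
The power of $U$ cannot increase with its price $\gamma$. It is at most $1/\gamma$, and it equals $\eta/\gamma-1/S_1$ on $T$. Its mean, which is continuous in $(\eta,\gamma)$, therefore decreases strictly from $\infty$ to $0$ as $\gamma$ grows. So the power constraint determines a continuous function $\gamma(\eta)$. All expectations below are continuous in $\eta$.

By (\ref{zj}), the protocol can be balanced exactly when
\begin{equation}\label{bal}
E\{\phi c_1\}=\bar a_2,\qquad E\{\phi c_2\}\ge\bar a_1-\bar a_2 ,
\end{equation}
and its rate pair is then $R(\eta)=(\bar a_1-\bar a_2,\bar a_2)$. A constant $\phi$ must equal $p=\bar a_2/E\{c_1\}$. The three facts and the symmetry of $(S_1,S_2)$ give $0<p<1$ for $\frac13<\eta<\frac12$. The constant coin works exactly when
\[
\sigma(\eta)=pE\{c_2\}-\bar a_1+\bar a_2\ge0 .
\]
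At $\eta=\frac13$, we have $p=1$ and $\bar a_1=\bar a_2$, so $\sigma>0$. At $\eta=\frac12$, we have $\bar a_2=0$, so $\sigma<0$. Let $\eta_0\in(\frac13,\frac12)$ be the largest zero of $\sigma$.

At $\eta_0$, choose a bounded $\psi$ with $E\{\psi c_1\}=0$ and $E\{\psi c_2\}=1$. For small $\epsilon>0$, the function $\phi=p+\epsilon\psi$ takes values in a compact subset of $(0,1)$ and satisfies (\ref{bal}) with strict inequality. After adjusting its constant term, the same holds on an interval $(\eta_0,\eta_1)$, on which $\sigma<0$. For each $\eta$ in this interval, $R(\eta)$ is a boundary point, and we have a policy $\pi$ with $z\ge r$ and $z_3>r_3$.

Suppose a balanced admissible protocol with weights $\theta'$, for any $\eta'$, has rate pair $R(\eta)$. By (\ref{cert}), $\mu_1'=0$ and $\pi$ is $\theta'$-optimal. With positive probability, $\pi$ uses each of $\M_1$, $\M_2$, and $\M_6$ at positive power. Comparing water levels gives
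\[
w_1'/\gamma'=w_1/\gamma,\qquad w_2'/\gamma'=w_2/\gamma,\qquad \mu_2'/\gamma'=\mu_2/\gamma .
\]
The first four weights sum to one, so $\theta'=\theta$ and $\eta'=\eta$. Since $\sigma(\eta)<0$, this protocol cannot have a constant coin. The same argument shows that the continuous map $\eta\mapsto R(\eta)$ is injective on $(\eta_0,\eta_1)$. Its image is thus an open arc of the boundary surface that contains no pair obtained with constant coins. The closure of those pairs misses the arc as well.

\emph{Part (b).} Take $\eta=\frac12$ and $\mu=(\frac12,0)$. By (\ref{zf}), a constant $p_5$ allows balance exactly when
\[
p_-:=\frac{E\{c\}}{E\{A\}+E\{c\}}\ \le\ p_5\ \le\ \frac{E\{B\}}{E\{B\}+E\{c\}}=:p_+ .
\]
Scaling up $S_1$ sends $E\{A\}$ and $E\{B\}$ to infinity, so we may assume $p_-<p_+$. Choose a bounded $\psi$ with $E\{\psi c\}=0$ and $E\{\psi A\}=1$, and fix a small $\epsilon>0$. For all $p$ slightly below $p_-$, the function $\phi=p+\epsilon\psi$ takes values in $(0,1)$ and gives $z\ge r$ for
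\[
R=\big((1-p)E\{c\},\ pE\{c\}\big),
\]
with $z_1>r_1$ and $z_4>r_4$. These pairs form an open segment of the boundary surface.

Suppose a balanced admissible protocol with weights $\theta'$ reaches one of them. By (\ref{cert}), $w_1'=\mu_2'=0$. Both $\M_3$ and $\M_6$ must also be $\theta'$-optimal in almost every state, so $(1-\eta')c=\eta'c$ and $\eta'=\frac12$. A constant $p_5$ would then have to equal $p<p_-$, which does not allow balance. \hfill$\blacksquare$

\end{document}
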